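\documentclass[11pt]{article}
\usepackage[a4paper,margin=26mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\PP}{\mathbb P}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\CC}{\mathbb C}
\newcommand{\OO}{\mathcal O}
\newcommand{\Mb}[1]{\overline M_{0,#1}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Bl}{\operatorname{Bl}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\dv}{\operatorname{div}}

\title{Mirror symmetry for gCICYs in arbitrary codimension:\\
rigid examples and the mirrors of all CICYs}
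\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that a generalized complete intersection Calabi--Yau manifold (gCICY) need not have a mirror partner.
For every $n\ge3$ there is a configuration matrix whose general member is a rigid Calabi--Yau $n$-fold, and another whose general member has moduli but no maximally unipotent degeneration.
On the other hand, for every ordinary CICY of dimension at least 3 there is a configuration matrix whose general member is a smooth crepant model of its Batyrev--Borisov mirror.
In particular the mirror quintic is a gCICY.
These results rest on a theorem which realizes iterated $\PP^1$-bundles and codimension-2 blowups as general members of configurations.
We also prove that every gCICY of dimension at least 3 with $h^{1,1}=1$ is an ordinary complete intersection in a projective space.
\end{abstract}

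\tableofcontents

\section{Introduction}\label{sec:intro}

A configuration matrix lists line bundles on a product of projective spaces.
If its entries are nonnegative and its columns add up to the anticanonical class, it describes a complete intersection Calabi--Yau manifold (CICY), and the Batyrev--Borisov construction \cite{BB} supplies a mirror.
Anderson, Apruzzi, Gao, Gray and Lee \cite{AAGGL} admitted negative entries by imposing the equations one at a time, each on the zero locus of the previous ones.
The resulting manifolds are the generalized CICYs (gCICYs); see also \cite{BH,GG}.
Systematic searches have been made in codimensions 2 and 3 \cite{AAGGL,CGW}, and gauged linear sigma models are given in \cite{AGSZ}, but little is known about the class as a whole.

Kanazawa \cite{KanI} asked whether a gCICY with a negative entry has a mirror partner, and constructed one for the threefold
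\[
\left[\begin{array}{c|cc}\PP^1&3&-1\\ \PP^4&2&3\end{array}\right],
\qquad (h^{1,1},h^{2,1})=(2,46).
\]
In \cite{KanII} he reduced the other 17 threefold configurations with a $[3,-1]$~block to Batyrev--Borisov duality.
The purpose of this paper is to study the question with no restriction on the matrix.
The answer is then negative, in every dimension and even when all sections are chosen generally.
The reason is that negative entries produce many more varieties than the examples of small codimension suggest.
Among them are the mirrors of all ordinary CICYs.

The basic construction concerns varieties that we call \emph{towers}.
They are built from a point by split $\PP^1$-bundles and by blowups of suitable intersections of two divisors.
We prove that every tower is the general member of a configuration (Theorem~\ref{thm:tower}).
The difficulty lies in the word ``general''.
A bundle $\OO\oplus L$ usually deforms, and the section which defines the next blowup disappears under the deformation.
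We prevent this by first constructing the bundle over two extra $\PP^1$ factors, where a twist makes it rigid, and removing these factors later.
Calabi--Yau manifolds are then obtained by resolving anticanonical pencils on towers (Section~\ref{sec:pencils}).

\begin{theorem}[Main results]\label{thm:main}
Let $n\ge3$.
\begin{enumerate}
\item There is a Calabi--Yau configuration whose general member is a Calabi--Yau $n$-fold $X$ with $h^{n-1,1}(X)=0$.
Hence no compact K\"ahler manifold has the Hodge numbers mirror to those of $X$.
For $n=3$ one can take $(h^{1,1},h^{2,1})=(70,0)$.
(Proposition~\ref{prop:rigid}.)
\item There is a Calabi--Yau configuration whose general member is a Calabi--Yau $n$-fold $X$ with $h^{n-1,1}(X)>0$, such that the Yukawa coupling vanishes on every deformation of $X$.
No deformation of $X$ has a maximally unipotent degeneration.
For $n=3$ one can take $(h^{1,1},h^{2,1})=(61,1)$.
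(Proposition~\ref{prop:noMUM}.)
\item For every ordinary CICY $X$ of dimension $n$ there is a Calabi--Yau configuration whose general member is a Calabi--Yau $n$-fold $Y$ birational to the general Batyrev--Borisov mirror of $X$.
It satisfies
\[
h^{p,q}(Y)=h^{n-p,q}(X)\qquad\text{for all }p,q.
\]
(Proposition~\ref{prop:mirror}.)
\item Every gCICY of dimension $n$ with $h^{1,1}=1$ is isomorphic to a complete intersection in a projective space.
(Proposition~\ref{prop:rankone}.)
\end{enumerate}
In \textup{(1)--(3)} all intermediate varieties of the general member are smooth and connected.
\end{theorem}

By (3) the mirror quintic, with Hodge numbers $(101,1)$, has a gCICY model.
By (2) and (4) the pair $(61,1)$ occurs among gCICY threefolds and the pair $(1,61)$ does not.
Thus the set of gCICY Hodge numbers is not mirror symmetric even after the rigid examples are discarded.

Several ingredients come from earlier work.
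The presentation of a blowup as a divisor in a $\PP^1$-bundle underlies the splitting of configurations in \cite{CDLS}, and Hirzebruch varieties serve as intermediate spaces in \cite{BH}.
The manifolds in (1) are double covers of the kind studied in \cite{CvS,CH}.
The threefold in (2) is birational to a Borcea--Voisin threefold whose lack of maximally unipotent monodromy is discussed by Rohde \cite{Roh}.
What is new in (1) and (2) is that such manifolds are general members of configurations.
Our resolution of pencils is modeled on the Calabi--Yau compactifications of Przyjalkowski and Shramov \cite{PS}.
The last step in the proof of (4) follows Faltings \cite{Fal}; see also \cite{Hal}.

\paragraph{Convention.}
The ground field is $\CC$.
A Calabi--Yau $n$-fold is a smooth connected projective variety $X$ of dimension $n$ with $K_X\sim0$ and $H^i(X,\OO_X)=0$ for $0<i<n$.
CICYs and gCICYs are required to be Calabi--Yau in this sense.
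The projective bundle $\PP(F)$ parametrizes lines in $F$, and it is \emph{split} if $F$ is a sum of line bundles.

\section{Configurations and towers}\label{sec:towers}

\subsection{General members}

A \emph{configuration} consists of a product $A$ of projective spaces and classes $q_1,\dots,q_k\in\Pic(A)$, the columns of its matrix.
A \emph{member} is the last term of a chain
\[
A=M_0\supset M_1\supset\dots\supset M_k,\qquad
M_j=Z(s_j),\quad s_j\in H^0\bigl(M_{j-1},\OO_A(q_j)|_{M_{j-1}}\bigr),
\]
in which no $s_j$ is a zero divisor.
The configuration is \emph{Calabi--Yau} if $\sum q_j=-K_A$.
A gCICY is a Calabi--Yau manifold which is a member of such a configuration.
The \emph{general member} has a given property if the property holds whenever each $s_j$ is taken in a suitable dense open subset of the whole space of sections on $M_{j-1}$.
This subset may depend on $s_1,\dots,s_{j-1}$.

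Let $N$ be a smooth connected projective variety.
We call a smooth connected divisor $N'\subset N$ \emph{typical} if
\begin{enumerate}
\item[(a)] the restriction $\Pic(N)\to\Pic(N')$ is surjective, and
\item[(b)] for general $N''\in|N'|$ there is an isomorphism $N'\simeq N''$ under which $L|_{N'}$ corresponds to $L|_{N''}$ for all $L\in\Pic(N)$.
\end{enumerate}
We write $N\Rightarrow M$ if $M$ is reached from $N$ by a finite, possibly empty, sequence of typical divisors.
For example $N\times\PP^1\Rightarrow N\times\{0\}$.

\begin{lemma}\label{lem:typical}
\begin{enumerate}
\item If $A\Rightarrow M$, there is a configuration in $A$ whose general member has smooth connected intermediate varieties and is isomorphic to $M$, compatibly with restriction from $\Pic(A)$.
\item If $N\Rightarrow M$ and $P\to N$ is a split projective bundle, then $P\Rightarrow P|_M$.
\end{enumerate}
\end{lemma}

\begin{proof}
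(1) By (a), the class of each divisor in the chain is the restriction of some $q_j\in\Pic(A)$.
By (b) and induction on $j$, general sections $s_1,\dots,s_j$ define a variety isomorphic to the $j$-th term of the chain, compatibly with $\Pic(A)$.

(2) It suffices to treat one typical divisor $N'\subset N$.
The group $\Pic(P|_{N'})$ is generated by $\Pic(N')$ and $\OO(1)$, which gives (a).
The linear system of $P|_{N'}$ is the pullback of $|N'|$.
Since $P$ is split, an isomorphism $N'\simeq N''$ as in (b) lifts to an isomorphism $P|_{N'}\simeq P|_{N''}$ preserving $\OO(1)$.
\end{proof}

\subsection{Rigid chains of bundles}

Let $T$ be a smooth connected projective variety with $H^1(T,\OO_T)=0$.
For vector bundles on $T$ we write $F\succ F'$ if there are subbundles
\[
F=F_0\supset F_1\supset\dots\supset F_l\simeq F',\qquad l\ge0,
\]
such that each $F_{i-1}/F_i$ is a line bundle and
\begin{equation}\label{eq:ext}
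\Ext^1(F_i,F_j)=0\qquad\text{whenever }|i-j|\le1.
\end{equation}

\begin{lemma}\label{lem:chains}
\begin{enumerate}
\item The relation $\succ$ is transitive.
It is preserved by tensoring with a line bundle, by pullback to a projective bundle, and by $F\mapsto F^{\oplus a}$.
\item If $F\succ F'$ and $\operatorname{rk}F'\ge2$, then $\PP(F)\Rightarrow\PP(F')$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Pullback to a projective bundle does not change $\Ext$ groups.
To pass from $F_{i-1}^{\oplus a}$ to $F_i^{\oplus a}$, use the bundles $F_{i-1}^{\oplus(a-b)}\oplus F_i^{\oplus b}$ for $0\le b\le a$.
The other assertions are clear.

(2) We may assume that $F'$ is the kernel of a surjection $\psi:F\to L$ onto a line bundle.
Then $\PP(F')$ is the zero locus of
\[
\psi\in\Hom(F,L)=H^0(\PP(F),\OO(1)\otimes L).
\]
Since $\Ext^1(F,F')=0$, the linear map $\operatorname{End}(F)\to\Hom(F,L)$, $g\mapsto\psi\circ g$, is surjective.
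Hence the $\Aut(F)$-orbit of $\psi$ is dense.
This group acts on $\PP(F)$ and acts trivially on its Picard group, which gives (b).
Condition (a) is clear.
\end{proof}

Call a line bundle $L$ on $T$ \emph{reachable} if $\OO^{\oplus a}\succ L$ for some $a$.
The trivial line bundle is reachable.
If $\OO^{\oplus a}\succ L$ and $\OO^{\oplus a'}\succ L'$, then
\[
\OO^{\oplus aa'}\succ L^{\oplus a'}\succ L\otimes L'
\]
by Lemma~\ref{lem:chains}(1), so the reachable line bundles form a monoid.
We say that $T$ has \emph{enough reachable line bundles} if $H^1(T,\OO_T)=0$ and this monoid generates the group $\Pic(T)$.

\begin{proposition}\label{prop:bundle}
Suppose that $T$ has enough reachable line bundles, and let $L\in\Pic(T)$.
Then there are an integer $m$ and a variety $T^+$ with enough reachable line bundles such that
\[
T\times\PP^1\times\PP^1\times\PP^m\ \Rightarrow\ T^+\ \Rightarrow\ \PP_T(\OO\oplus L).
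\]
\end{proposition}

\begin{proof}
Write $L=L_1\otimes L_2^{-1}$ with $\OO^{\oplus a_i}\succ L_i$.
Put $T'=T\times\PP^1\times\PP^1$, and for a bundle $G$ on $T$ write $G(a,b)=G\boxtimes\OO(a,b)$.
Define
\[
F=L_1(-1,0)\oplus L_2(0,-1),\qquad T^+=\PP_{T'}(F).
\]
We claim that on $T'$
\begin{equation}\label{eq:twochains}
\OO^{\oplus(2a_1+2a_2)}\ \succ\ \OO(-1,0)^{\oplus a_1}\oplus\OO(0,-1)^{\oplus a_2}\ \succ\ F.
\end{equation}
For the first relation, use the Euler sequences of the two $\PP^1$ factors to replace one summand $\OO^{\oplus2}$ at a time by $\OO(-1,0)$ or $\OO(0,-1)$.
Condition \eqref{eq:ext} holds because $\Ext^1$ vanishes for all ordered pairs among $\OO$, $\OO(-1,0)$, $\OO(0,-1)$, by the K\"unneth formula and $H^1(T,\OO_T)=0$.

For the second relation, apply $\OO(-1,0)^{\oplus a_1}\succ L_1(-1,0)$ to the first summand, and then $\OO(0,-1)^{\oplus a_2}\succ L_2(0,-1)$ to the second.
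The line bundles $\OO(1,-1)$ and $\OO(-1,1)$ on $\PP^1\times\PP^1$ have no cohomology.
Hence, for any bundles $G,G'$ on $T$,
\[
\Ext^*\bigl(G(-1,0),G'(0,-1)\bigr)=\Ext^*\bigl(G'(0,-1),G(-1,0)\bigr)=0,
\]
and there are no cross terms in \eqref{eq:ext}.
This proves \eqref{eq:twochains}.

By Lemma~\ref{lem:chains}(2) we have $T'\times\PP^m\Rightarrow T^+$ with $m=2a_1+2a_2-1$.
Since $T'\Rightarrow T\times\{(0,0)\}$, Lemma~\ref{lem:typical}(2) gives
$T^+\Rightarrow\PP_T(L_1\oplus L_2)\simeq\PP_T(\OO\oplus L)$.

It remains to show that $T^+$ has enough reachable line bundles.
We have $H^1(T^+,\OO)=0$.
The pullbacks of $\OO(-1,0)$, of $\OO(0,-1)$ and of the reachable line bundles of $T$ are reachable.
The remaining generator of $\Pic(T^+)$ is the tautological subbundle $\mathcal S\subset F$.
On $T^+$ we have $\Ext^*(F,\mathcal S)=0$, since $\mathcal S$ has degree $-1$ on the fibers over $T'$.
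Moreover
\[
\Ext^1(\mathcal S,F)=\Ext^1(F,F)=H^1(T',F^\vee\otimes F)=0
\]
by \eqref{eq:twochains}.
Thus $F\succ\mathcal S$, and the pullback of \eqref{eq:twochains} shows that $\mathcal S$ is reachable.
\end{proof}

\subsection{The realization theorem}

\begin{definition}\label{def:tower}
A \emph{tower} is a variety obtained from a point by finitely many of the following operations.
\begin{enumerate}
\item[(T1)] Replace $M$ by $\PP_M(\OO\oplus L)$, where $L\in\Pic(M)$ is arbitrary.
\item[(T2)] Replace $M$ by $\Bl_ZM$, where $Z$ is smooth, connected, of codimension 2, and is the scheme-theoretic intersection of two effective divisors $D_1,D_2$.
We require that the $\Aut^0(M)$-orbit of $(D_1,D_2)$ be dense in $|D_1|\times|D_2|$.
\end{enumerate}
\end{definition}

The orbit condition is automatic if neither divisor moves.
A tower is a smooth projective rational variety, so $\Aut^0(M)$ acts trivially on $\Pic(M)$.
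A product $M\times N$ of towers is a tower: first construct $N$, and then perform the steps for $M$ with $N$ as a constant factor.

If $M$ is a tower of dimension at least 3, every smooth $X\in|-K_M|$ is a Calabi--Yau manifold.
This follows from adjunction and the sequence $0\to\omega_M\to\OO_M\to\OO_X\to0$, since $H^i(M,\OO_M)=0$ for $i>0$.

\begin{theorem}\label{thm:tower}
Every tower $M$ is isomorphic to the general member of a configuration with smooth connected intermediate varieties, and all its line bundles are restricted from the ambient space.
If $-K_M=L_1+\dots+L_r$ in $\Pic(M)$, this configuration extends to a Calabi--Yau configuration by $r$ further columns which restrict to $L_1,\dots,L_r$.
\end{theorem}

\begin{proof}
We show by induction that there are a product $A$ of projective spaces and a variety $T$ with enough reachable line bundles such that
\begin{equation}\label{eq:ATM}
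A\Rightarrow T\Rightarrow M.
\end{equation}
This is trivial for a point.
Assume it for $M$.

\emph{Operation \textup{(T1)}.}
Extend $L$ to a line bundle $\widetilde L$ on $T$.
Proposition~\ref{prop:bundle} and Lemma~\ref{lem:typical}(2) give
\[
A\times(\PP^1)^2\times\PP^m\Rightarrow T\times(\PP^1)^2\times\PP^m
\Rightarrow T^+\Rightarrow\PP_T(\OO\oplus\widetilde L)\Rightarrow\PP_M(\OO\oplus L),
\]
which is \eqref{eq:ATM} with $T^+$ in place of $T$.

\emph{Operation \textup{(T2)}.}
Put $F=\OO(D_1)\oplus\OO(D_2)$.
By the previous case \eqref{eq:ATM} holds for $\PP(F)$, so it suffices to embed $\Bl_ZM$ as a typical divisor in $\PP(F)$.
Let $\mathcal Q=F/\OO(-1)$ be the tautological quotient.
Then
\[
H^0(\PP(F),\mathcal Q)=H^0(M,\OO(D_1))\oplus H^0(M,\OO(D_2)).
\]
The section given by the equations of $D_1$ and $D_2$ has zero locus $\Bl_ZM$, and $\OO(-1)$ restricts to the class of the exceptional divisor.
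As $Z$ is connected, (a) holds.
By the orbit condition, a general section has zero locus $\Bl_{gZ}M$ for some $g\in\Aut^0(M)$.
The isomorphism induced by $g$ preserves the classes coming from $M$ and the exceptional class, so (b) holds.

The first assertion now follows from Lemma~\ref{lem:typical}(1).
Let $q_1,\dots,q_k$ be the columns obtained.
Choose lifts $q_{k+1},\dots,q_{k+r-1}\in\Pic(A)$ of $L_1,\dots,L_{r-1}$, and define $q_{k+r}$ by $\sum_{j=1}^{k+r}q_j=-K_A$.
By adjunction $-K_A-\sum_{j\le k}q_j$ restricts to $-K_M$, so $q_{k+r}$ restricts to $L_r$.
\end{proof}

\section{Anticanonical pencils on towers}\label{sec:pencils}

The orbit condition in (T2) is most easily controlled by logarithmic vector fields.
Let $M$ be a smooth connected projective variety with $H^1(M,\OO_M)=0$, and let $D=\sum D_i$ be a simple normal crossing divisor.
Its \emph{strata} are the nonempty intersections of its components.
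We call $(M,D)$ a \emph{rigid pair} if all strata are connected and $H^1(M,T_M(-\log D))=0$.
We will use the exact sequence
\begin{equation}\label{eq:logseq}
H^0(T_M)\longrightarrow\bigoplus_iH^0(N_{D_i/M})
\longrightarrow H^1(T_M(-\log D))\longrightarrow H^1(T_M).
\end{equation}
For example, $\PP^d$ with $d+2$ hyperplanes in general position is a rigid pair.
Indeed $H^1(T_{\PP^d})=0$, and the first map is surjective because $\operatorname{PGL}_{d+1}$ is transitive on such arrangements.

\begin{lemma}\label{lem:pairs}
\begin{enumerate}
\item A product of rigid pairs is a rigid pair.
\item If $(M,D)$ is a rigid pair, so is $\PP_M(\OO\oplus L)$ with the preimage of $D$ and the two sections given by the summands.
\item If $(M,D)$ is a rigid pair, so is the blowup of a stratum, with the reduced preimage of $D$.
If moreover $M$ is a tower and the stratum has codimension 2, the blowup is a tower.
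\end{enumerate}
\end{lemma}

\begin{proof}
In (1) the logarithmic tangent bundle is the sum of the pullbacks from the factors, and the K\"unneth formula applies.
In (2) it is an extension of the pullback of $T_M(-\log D)$ by $\OO$.
In (3) it is the pullback of $T_M(-\log D)$, as one sees in monomial coordinates.
Thus its first cohomology vanishes in each case.
Connectedness of the strata is clear in (1) and (2).
In (3), each new stratum is the strict transform of an old stratum or a projective bundle over one.

Finally, the first map of \eqref{eq:logseq} is surjective for a rigid pair.
Since $H^1(\OO_M)=0$, it is the differential of the orbit map $\Aut^0(M)\to\prod_i|D_i|$.
The orbit of $(D_i)_i$ is therefore dense, and the blowup of $D_i\cap D_j$ is an operation (T2).
\end{proof}

\begin{proposition}\label{prop:pencils}
Let $(M,D)$ be a rigid pair with $M$ a tower.
Let $\varphi_1,\dots,\varphi_r$ be nonconstant rational functions whose zero divisors $Z_i$ and polar divisors $P_i$ are supported on $D$.
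Assume that
\begin{enumerate}
\item[\textup{(i)}] $Z_1+\dots+Z_r\sim-K_M$;
\item[\textup{(ii)}] no component of $Z_i$ occurs in $\dv\varphi_j$ for $j\ne i$;
\item[\textup{(iii)}] every component of $Z_i$ which meets $P_i$ has multiplicity 1 in $Z_i$.
\end{enumerate}
Then there are a tower $\widetilde M$ and a birational morphism $\widetilde M\to M$, which is an isomorphism over $M\setminus D$, such that each $\varphi_i:\widetilde M\to\PP^1$ is a morphism and
\[
-K_{\widetilde M}=\varphi_1^*\OO(1)+\dots+\varphi_r^*\OO(1).
\]
\end{proposition}

\begin{proof}
Suppose that a component $C$ of $Z_i$ meets a component $B$ of $P_i$.
Let $\pi:M'\to M$ be the blowup of $C\cap B$, with exceptional divisor $E$.
By Lemma~\ref{lem:pairs}(3), $M'$ is a tower and carries a rigid pair.
Let $b_j$ be the multiplicity of $B$ in $P_j$, so that $b_i\ge1$.
By (ii), $B$ lies in no $Z_j$.
The center is contained in no component of $D$ other than $C$ and $B$.
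Hence (ii) and (iii) give
\[
\ord_E\varphi_i=1-b_i\le0,\qquad \ord_E\varphi_j=-b_j\le0\quad(j\ne i).
\]
The new zero divisors are thus the strict transforms of the old ones, and
\[
Z_i'=\pi^*Z_i-E,\quad P_i'=\pi^*P_i-E,\qquad
Z_j'=\pi^*Z_j,\quad P_j'=\pi^*P_j\quad(j\ne i).
\]
Since $K_{M'}=\pi^*K_M+E$, conditions (i)--(iii) hold on $M'$.

The strict transform $C'$ is isomorphic to $C$, and under this isomorphism
\[
P_i'|_{C'}=P_i|_C-(C\cap B).
\]
So finitely many such blowups separate $C$ from the poles of $\varphi_i$.
A component of $Z_j$ which is disjoint from $P_j$ remains so.
Treating the components of $\sum Z_i$ in turn, we reach a model on which $Z_i\cap P_i=\emptyset$ for all $i$.
There $\varphi_i$ is a morphism with $\varphi_i^*\OO(1)=\OO(Z_i)$, and (i) gives the formula.
\end{proof}

\section{gCICYs without mirrors}\label{sec:nomirror}

\subsection{Double covers}

\begin{proposition}\label{prop:double}
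Let $(N,\Delta)$ be a rigid pair, where $N$ is a tower of dimension at least 2 and $\Delta\in|-2K_N|$.
Let $V\to N$ be the double cover branched along $\Delta$.
Then there are a tower $M$ and a morphism $\varphi:M\to\PP^1$ with $-K_M=\varphi^*\OO(1)$ whose general fiber is a Calabi--Yau manifold birational to $V$.
This fiber is the general member of a Calabi--Yau configuration.
\end{proposition}

\begin{proof}
Let $p:M_0\to N$ be the $\PP^1$-bundle compactifying the total space of $\OO(-K_N)$.
Let $w$ be the tautological fiber coordinate, and let $W_0,W_\infty$ be the sections at zero and infinity.
By Lemma~\ref{lem:pairs}(2), $(M_0,p^*\Delta+W_0+W_\infty)$ is a rigid pair.
If $\delta$ is the equation of $\Delta$, then $\varphi=\delta/w^2$ is a rational function on $M_0$ with
\[
Z=p^*\Delta+2W_\infty,\qquad P=2W_0.
\]
From $W_0\sim W_\infty-p^*K_N$ we obtain
\[
-K_{M_0}\sim W_0+W_\infty-p^*K_N\sim2W_0\sim Z.
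\]
The only multiple component of $Z$ is $W_\infty$, which does not meet $W_0$.
Proposition~\ref{prop:pencils} therefore gives $M$.

The general fiber of $\varphi$ is a smooth anticanonical divisor of $M$, hence Calabi--Yau.
It is birational to $\{cw^2=\delta\}\simeq V$.
Since the fibers are connected, they are all the members of $|-K_M|$.
Now apply Theorem~\ref{thm:tower} with $r=1$.
\end{proof}

The first formula in the next lemma is the normal crossing case of a formula of Cynk and van Straten \cite{CvS}.
We include a proof which applies to any Calabi--Yau model.

\begin{lemma}\label{lem:hodge}
Let $N$ be a smooth projective rational variety of dimension $n\ge3$, and let $\Delta=\sum\Delta_i\in|-2K_N|$ have simple normal crossings.
Let $X$ be a Calabi--Yau manifold birational to the double cover $V$ branched along $\Delta$.
Put $\Delta_{ij}=\Delta_i\cap\Delta_j$.
Then
\begin{equation}\label{eq:hodge}
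h^{n-1,1}(X)=h^{n-1,1}(N)+h^1(T_N(-\log\Delta))+\sum_{i<j}h^{n-2,0}(\Delta_{ij}).
\end{equation}
If $n=3$ and $\Delta$ has $t$ triple points, then
\begin{equation}\label{eq:euler}
e(X)=2e(N)-\sum_ie(\Delta_i)+2\sum_{i<j}e(\Delta_{ij})-t.
\end{equation}
\end{lemma}

\begin{proof}
Over a point on exactly $k\ge1$ components, $V$ is given by $w^2=x_1\cdots x_k$.
Putting $x_i=u_i^2$ and $w=u_1\cdots u_k$, we see that this is the quotient of a smooth germ by the group of even sign changes of $u_1,\dots,u_k$.
Thus $V$ has Gorenstein quotient singularities, and $K_V\sim0$.
In particular $X$ and $V$ are $K$-equivalent.
By Yasuda's theorem \cite{Yas}, $K$-equivalent projective varieties with Gorenstein quotient singularities have the same orbifold Hodge numbers.
So the Hodge numbers of $X$ are the orbifold Hodge numbers of $V$.

An element changing $2a$ signs has age $a$.
Only the untwisted sector and the sectors of age 1 contribute to bidegree $(n-1,1)$.
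The latter have underlying spaces $\Delta_{ij}$ and give the last sum in \eqref{eq:hodge}.
For the untwisted sector, the eigenspace decomposition of forms on a double cover \cite[Lemma~3.16]{EV} gives
\begin{equation}\label{eq:eigen}
H^{n-1,1}(V)=H^1(\Omega_N^{n-1})\oplus H^1\bigl(\Omega_N^{n-1}(\log\Delta)\otimes\omega_N\bigr).
\end{equation}
Since $2K_N+\Delta\sim0$, we have $\Omega_N^{n-1}(\log\Delta)\otimes\omega_N\simeq T_N(-\log\Delta)$.
This proves \eqref{eq:hodge}.

In the orbifold Euler number, a point of $N$ on $k=0,1,2,3$ components has weight $2,1,2,4$, respectively.
These are the values of $2-k+2\binom k2-\binom k3$, which gives \eqref{eq:euler}.
\end{proof}

\subsection{Two rigid branch divisors}

Let $\Mb m$ be the moduli space of stable rational curves with $m$ marked points.
Its boundary has simple normal crossings.
The components $\delta_S=\delta_{S^c}$ are indexed by the subsets $S$ of the marked points with $2\le|S|\le m-2$.
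Every stratum is a product of spaces $\Mb l$, and so is connected and rational \cite{Keel}.

\begin{lemma}\label{lem:keel}
The varieties $\Mb5$ and $\Mb6$ are towers.
\end{lemma}

\begin{proof}
Label the five marked points $0,1,\infty,x,y$, and let $c$ range over $\{0,1,\infty\}$.
The surface $\Mb5$ is the blowup of $\PP^1_x\times\PP^1_y$ at the three points $(c,c)$.
These are strata of the product of two rigid pairs $(\PP^1,\{0,1,\infty\})$, so Lemma~\ref{lem:pairs} applies.

The projection $\Mb5\times\PP^1_z\to\Mb5$ has five sections $\sigma_i=\{z=i\}$, where $i\in\{0,1,\infty,x,y\}$.
By Keel's construction \cite[\S1]{Keel}, $\Mb6$ is obtained from this product by blowing up the strict transforms of ten curves in the following order:
\begin{enumerate}
\item[($\alpha$)] the three curves $\sigma_c(\delta_{\{c,x,y\}})$;
\item[($\beta$)] the six curves $\sigma_c(\delta_{\{c,x\}})$ and $\sigma_c(\delta_{\{c,y\}})$;
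\item[($\gamma$)] the curve $\sigma_x(\delta_{\{x,y\}})$.
\end{enumerate}
(After ($\alpha$) the other seven curves are disjoint, so their order does not matter.)
At each stage let $p$ be the projection to $\Mb5$.
The strict transform of $\sigma_i$ is a section of $p$, being the image of a tautological section of $\Mb6\to\Mb5$.
Hence the center $\sigma_i(\delta_S)$ is the scheme-theoretic intersection $\sigma_i\cap p^*\delta_S$.
The divisor $p^*\delta_S$ does not move, because $\delta_S$ is a $(-1)$-curve and $p_*\OO=\OO$.
It remains to check the orbit condition for $|\sigma_i|$.

In ($\alpha$) the system $|\sigma_c|$ is the pencil $\{z=\mathrm{const}\}$.
At most two values of $c$ have been used before.
The automorphisms of $\PP^1_z$ fixing these values lift to the blowup, and the orbit of $\sigma_c$ under them is dense in the pencil.

In ($\beta$) a member of $|\sigma_c|$ maps to a member of this pencil containing the curve $\sigma_c(\delta_{\{c,x,y\}})$.
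So $\sigma_c$ does not move.

In ($\gamma$), note that $x:\Mb5\to\PP^1$ has connected fibers.
A member of $|\sigma_x|$ therefore maps to the pullback of a curve of bidegree $(1,1)$ in $\PP^1_x\times\PP^1_z$.
Because of the earlier blowups, this curve passes through the three points $(c,c)$.
It is then the diagonal, and $\sigma_x$ does not move.
\end{proof}

Let $\Delta^{(5)}$ be the whole boundary of $\Mb5$.
For $\Mb6$, identify the marked points with the vertices of an octahedron.
Let $\Delta^{(6)}$ be the sum of the 12 divisors $\delta_S$ with $S$ an edge and the 4 divisors $\delta_S$ with $\{S,S^c\}$ a pair of opposite faces.

\begin{lemma}\label{lem:branch}
For $m=5,6$ the pair $(\Mb m,\Delta^{(m)})$ is a rigid pair, and $\Delta^{(m)}\sim-2K_{\Mb m}$.
\end{lemma}

\begin{proof}
Hacking proved that $H^1(T_{\Mb m})=0$ and that the conormal bundle of each boundary component is nef and big \cite[Theorem~2.1, Corollary~4.3]{Hac}.
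For $m\ge5$ these components have positive dimension, so their normal bundles have no sections.
The first assertion follows from \eqref{eq:logseq}.

For the second we use a quadratic version of Brown's cellular forms \cite{Br}.
Let $\Gamma$ be the complete graph for $m=5$, and the graph of the octahedron for $m=6$.
Every vertex has degree 4, so the bicanonical form
\[
\frac{(\mathrm dp_1\wedge\dots\wedge\mathrm dp_m)^{\otimes2}}
{\prod_{\{i<j\}\in\Gamma}(p_i-p_j)}
\]
on $(\PP^1)^m$ is invariant under $\operatorname{PGL}_2$.
Dividing by the square of an invariant volume form of this group gives a nowhere vanishing bicanonical form $\eta$ on $M_{0,m}$.
Near the generic point of $\delta_S$, fix two points outside $S$ and one point $p_a$ in $S$.
Write the other points of $S$ as $p_a+\epsilon u_i$, with one $u_i$ equal to 1.
Then $\delta_S=\{\epsilon=0\}$, the Jacobian is $\pm\epsilon^{|S|-2}$, and
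\[
\ord_{\delta_S}\eta=2(|S|-2)-\#\{\text{edges of $\Gamma$ contained in }S\}.
\]
For $|S|=2$ this is $-1$ if $S$ is an edge and $0$ otherwise.
Three vertices of the octahedron span three edges if they form a face, and two edges otherwise, which gives orders $-1$ and $0$.
Hence $\dv\eta=-\Delta^{(m)}$.
\end{proof}

\subsection{Rigid gCICYs}

\begin{proposition}\label{prop:rigid}
For every $n\ge3$ there is a Calabi--Yau configuration whose general member is a Calabi--Yau $n$-fold $X$ with $h^{n-1,1}(X)=0$.
For $n=3$ it has $h^{1,1}(X)=70$.
\end{proposition}

\begin{proof}
Write $n=2a+3b$ with $a,b\ge0$, and put
\[
N=(\Mb5)^a\times(\Mb6)^b.
\]
Let $\Delta$ be the sum of the pullbacks of $\Delta^{(5)}$ and $\Delta^{(6)}$ from all factors.
By Lemmas~\ref{lem:pairs}(1), \ref{lem:keel} and~\ref{lem:branch}, $N$ is a tower, $(N,\Delta)$ is a rigid pair and $\Delta\sim-2K_N$.
Proposition~\ref{prop:double} gives a configuration whose general member $X$ is birational to the double cover.

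All three terms of \eqref{eq:hodge} vanish.
The first vanishes because $N$ has only cohomology of type $(p,p)$ and $n-1\ne1$.
The second vanishes because the pair is rigid.
The third vanishes because each nonempty $\Delta_{ij}$ is rational of positive dimension $n-2$.

Let $n=3$, so that $N=\Mb6$ and $e(N)=34$.
The 12 edge divisors are copies of $\Mb5$, with Euler number 7.
The 4 face divisors are copies of $\PP^1\times\PP^1$ and are pairwise disjoint.
Two edge divisors meet exactly when the edges are disjoint, which happens for 30 pairs.
A face divisor meets the divisors of the 6 edges of its two faces.
Thus there are $30+4\cdot6=54$ double curves, all rational.
The triple points come from the 8 perfect matchings of the octahedron, and from the $4\cdot9$ choices of two opposite faces with one edge in each.
So $t=44$, and \eqref{eq:euler} gives
\[
e(X)=68-(84+16)+4\cdot54-44=140.
\]
Since $h^{2,1}(X)=0$, we obtain $h^{1,1}(X)=70$.
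\end{proof}

A manifold with the mirror Hodge numbers would have $h^{1,1}=0$ and could not be K\"ahler.
This proves Theorem~\ref{thm:main}(1).

\subsection{Families without maximally unipotent monodromy}

For a Calabi--Yau $n$-fold $X$, the \emph{Yukawa coupling} is the symmetric form
\[
(v_1,\dots,v_n)\longmapsto\int_X\Omega\wedge\nabla_{v_1}\cdots\nabla_{v_n}\Omega
\]
on $H^1(T_X)$.
Here $\Omega$ is a holomorphic family of nonzero $n$-forms over the Kuranishi space, and $\nabla$ is the Gauss--Manin connection.
A projective degeneration over a disc is \emph{maximally unipotent} if its monodromy on $H^n$ is unipotent and its logarithm $\mathsf N$ satisfies $\mathsf N^n\ne0$.

\begin{proposition}\label{prop:noMUM}
For every $n\ge3$ there is a Calabi--Yau configuration whose general member is a Calabi--Yau $n$-fold $X$ with $h^{n-1,1}(X)>0$, such that every deformation of $X$ has zero Yukawa coupling and no maximally unipotent degeneration.
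For $n=3$ the Hodge numbers are $(61,1)$.
\end{proposition}

\begin{proof}
Let $\varphi:M\to\PP^1$ be given by Proposition~\ref{prop:double} for $(\Mb5,\Delta^{(5)})$.
Fix a general fiber $S$, which is a K3 surface, and put $P=\PP^{n-2}$.
The anticanonical divisors of the tower $M\times P$ are
\[
X_g=\{g_2\varphi=g_1\},\qquad g=(g_1,g_2)\in H^0(P,\OO(n-1))^{\oplus2}.
\]
They form a base-point free system.
For $g$ in a dense open set $U$, the divisor $X_g$ is smooth, the divisors $G_i=\{g_i=0\}$ are smooth, and $G=G_1+G_2$ has simple normal crossings.
By Theorem~\ref{thm:tower}, $X_g$ is the general member of a Calabi--Yau configuration.

\emph{The number of moduli.}
Since $\varphi=\delta/w^2$, the manifold $X_g$ is birational to the double cover $V_g$ of $\Mb5\times P$ branched along $\Delta^{(5)}\times P+\Mb5\times G$.
Every codimension-2 stratum of this divisor has a rational factor of positive dimension.
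So \eqref{eq:hodge}, \eqref{eq:eigen} and Lemma~\ref{lem:branch} give
\begin{equation}\label{eq:moduli}
H^{n-1,1}(V_g)\simeq H^1(T_P(-\log G)),\qquad h^{n-1,1}(X_g)=h^{n-1,1}(V_g).
\end{equation}
By \eqref{eq:logseq}, this space is the cokernel of $H^0(T_P)\to\bigoplus_iH^0(\OO_{G_i}(n-1))$.
It is nonzero because $2\binom{2n-3}{n-2}-2>(n-1)^2-1$, and all its elements arise from varying $g$.
For $n=3$ it has dimension 1, and \eqref{eq:euler} gives $e(X_g)=28-68+220-60=120$.

\emph{Completeness of the family.}
Let $W_g$ be the double cover of $P$ branched along $G$.
Then $V_g$ is birational to a quotient of $S\times W_g$ by an involution.
After shrinking $U$, choose a smooth projective family $Z_g$ with compatible generically finite morphisms onto $X_g$, $V_g$ and $S\times W_g$.
These three varieties have at most quotient singularities.
Pullback therefore embeds their middle cohomologies as variations of Hodge structure in $H^n(Z_g,\QQ)$.
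Their holomorphic $n$-forms pull back to the same line.

By Griffiths' description of the derivative of the period map, the derivative of the line $H^{n,0}(V_g)$ is the logarithmic Kodaira--Spencer map $T_gU\to H^1(T_P(-\log G))$, under the isomorphism \eqref{eq:moduli}.
We have seen that this map is surjective.
Hence $g\mapsto H^{n,0}(X_g)$ has rank $h^{n-1,1}(X_g)$.
It follows that the Kodaira--Spencer map of the family $X_g$ is surjective, so the family contains all small deformations of its members.

\emph{The Yukawa coupling.}
In $H^n(Z_g)$ the form $\Omega$ is the pullback of $\omega_S\otimes\omega_{W_g}$, where $\omega_S$ is a fixed holomorphic 2-form on $S$.
All its derivatives lie in $\omega_S\otimes H^{n-2}(W_g)$.
The cup product vanishes on this space because $\omega_S\wedge\omega_S=0$.
So the Yukawa coupling vanishes on all small deformations of $X_g$.
Kuranishi spaces of Calabi--Yau manifolds are smooth, so by analytic continuation it vanishes on all deformations.

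Finally, consider a maximally unipotent degeneration.
The weight $2n$ part of its limit mixed Hodge structure is nonzero and of type $(n,n)$.
As $h^{n,0}=1$, it is spanned by the image of the limit $\Omega_0$ of the holomorphic form, and $\int\Omega_0\wedge\mathsf N^n\Omega_0\ne0$.
By the nilpotent orbit theorem \cite{Sch}, $\int\Omega\wedge\nabla_{t\partial_t}^n\Omega$ tends to a nonzero multiple of this number as $t\to0$.
The nearby fibers thus have nonzero Yukawa coupling, and they are not deformations of $X_g$.
\end{proof}

\section{The mirrors of CICYs}\label{sec:mirrors}

\paragraph{The Hori--Vafa equations.}
Let $X\subset\PP^{n_1}\times\dots\times\PP^{n_r}$ be an ordinary CICY of dimension $n\ge3$.
Its matrix $(q_{ij})$ has $k$ columns, with $q_{ij}\ge0$ and $\sum_jq_{ij}=n_i+1$.
A column of total degree 1 only replaces a factor by a hyperplane, so we may assume $m_j:=\sum_iq_{ij}\ge2$ for all $j$.
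Let $R_i$ index the homogeneous coordinates of $\PP^{n_i}$.
Partition $R=\bigsqcup R_i$ into sets $E_1,\dots,E_k$ with $|R_i\cap E_j|=q_{ij}$.
This is the nef partition of $X$.
The torus part of its mirror is \cite{BB,HV}
\begin{equation}\label{eq:HV}
Y_z^\circ=\Bigl\{y\in(\CC^*)^R\ \Big|\
\sum_{\rho\in E_j}y_\rho=1\ \ (1\le j\le k),\quad
\prod_{\rho\in R_i}y_\rho=z_i\ \ (1\le i\le r)\Bigr\}.
\end{equation}
We use the theorem of Batyrev and Borisov \cite{BB} in the following form.
For general $z\in(\CC^*)^r$, the variety $Y_z^\circ$ is dense and open in a projective variety $\overline Y_z$ of dimension $n$, the Batyrev--Borisov mirror.
It has Gorenstein toroidal singularities and trivial canonical class, and
\begin{equation}\label{eq:BB}
E_{\mathrm{st}}(\overline Y_z;u,v)=(-u)^nE(X;u^{-1},v).
\end{equation}
Here $E_{\mathrm{st}}$ is the stringy $E$-function of \cite{Bat}, which agrees with the function used in \cite{BB} by \cite{BM}.
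It is invariant under $K$-equivalence and equals the Hodge polynomial $E$ on smooth varieties.

\paragraph{A tower compactifying the additive equations.}
Projective spaces of dimension at least 2 are not towers, so we first modify them.

\begin{lemma}\label{lem:flag}
For $m\ge2$, the variety $\{y\in(\CC^*)^m\mid y_1+\dots+y_m=1\}$ is the complement of $D$ in a rigid pair $(T,D)$ with $T$ a tower.
Moreover, $D$ has distinct components $H_1,\dots,H_m$ such that $\sum H_\rho\sim-K_T$ and the zero divisor of $y_\rho$ is $H_\rho$.
\end{lemma}

\begin{proof}
Put $d=m-1$.
In $\PP^d$ let $H_\rho=\{x_\rho=0\}$ and $B=\{x_1+\dots+x_m=0\}$, and put $y_\rho=x_\rho/(x_1+\dots+x_m)$.
These $d+2$ hyperplanes form a rigid pair with the required complement.
For $l=d-1,d-2,\dots,1$, in this order, blow up the strict transform of
\[
B\cap H_1\cap\dots\cap H_l,
\]
and let $T$ be the result.
Each center is the intersection of the strict transforms of $B,H_1,\dots,H_l$.
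It is thus a stratum, and we obtain a rigid pair by Lemma~\ref{lem:pairs}(3).

The center has codimension $l+1$ and lies on exactly $l$ of the divisors $H_\rho$.
Hence the strict transform of $\sum H_\rho$ remains anticanonical.
The order of $y_\rho$ along the exceptional divisor is $0$ for $\rho\le l$ and $-1$ otherwise, so $y_\rho$ acquires no new zeros.

The centers form a flag of linear subspaces of dimensions $0,\dots,d-2$.
If $d=1$, then $T=\PP^1$.
If $d\ge2$, the first blowup is $\PP(\OO\oplus\OO(1))$ over $\PP^{d-1}$, and the later centers are the preimages of a flag of the same kind in $\PP^{d-1}$.
Blowups commute with flat base change.
By induction on $d$, the variety $T$ is obtained from a point by operations (T1) alone.
\end{proof}

\begin{proposition}\label{prop:mirror}
There is a Calabi--Yau configuration whose general member is a Calabi--Yau $n$-fold $Y_z$ containing $Y_z^\circ$ as a dense open subset, with $z$ general.
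It satisfies $h^{p,q}(Y_z)=h^{n-p,q}(X)$ for all $p,q$.
\end{proposition}

\begin{proof}
Apply Lemma~\ref{lem:flag} to each $E_j$, and let $(M_0,D)$ be the product of the resulting pairs.
Then $M_0\setminus D$ is the solution set of the additive equations in \eqref{eq:HV}.
The functions
\[
\varphi_i=\prod_{\rho\in R_i}y_\rho\qquad(1\le i\le r)
\]
have zero divisors $Z_i=\sum_{\rho\in R_i}H_\rho$, and no $H_\rho$ is a pole of any of them.
The $Z_i$ are reduced, have no common component, and add up to $-K_{M_0}$.
Proposition~\ref{prop:pencils} gives a tower $M$ and a morphism
\[
\varphi=(\varphi_1,\dots,\varphi_r):M\longrightarrow(\PP^1)^r,
\qquad -K_M=\sum_i\varphi_i^*\OO(1).
\]
For general $z$ the fiber $Y_z=\varphi^{-1}(z)$ is smooth of pure dimension $n$, and $K_{Y_z}\sim0$ by adjunction.
It meets the preimage of $D$ in dimension less than $n$, so $Y_z^\circ$ is dense in $Y_z$.
Thus $Y_z$ and $\overline Y_z$ are birational, with canonical singularities and trivial canonical class.
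They are therefore $K$-equivalent, and \eqref{eq:BB} gives the equality of Hodge numbers.
In particular
\[
h^{0,q}(Y_z)=h^{n,q}(X)=h^{0,n-q}(X),
\]
so $Y_z$ is connected and is a Calabi--Yau manifold.

Now apply Theorem~\ref{thm:tower} with $L_i=\varphi_i^*\OO(1)$.
We must check that general sections of the last $r$ columns cut out a general fiber of $\varphi$.
Since the general fiber of $\varphi$ is connected, so is every fiber, by Stein factorization.
Suppose that the first $i-1$ of these sections have cut out
\[
M^{(i-1)}=\{\varphi_1=z_1,\dots,\varphi_{i-1}=z_{i-1}\}
\]
with $z_1,\dots,z_{i-1}$ general.
This variety is smooth and connected, and $\varphi_i$ maps it onto $\PP^1$ with connected fibers.
Hence every section of $L_i$ on $M^{(i-1)}$ is pulled back from $\PP^1$, and a general one cuts out $M^{(i)}$ with $z_i$ general.
For $i=r$ we obtain $Y_z$.
\end{proof}

\section{Picard number one}\label{sec:rankone}

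We now turn to a restriction on gCICYs.
If $X\subset A$ is a smooth member of any configuration, its conormal bundle has a filtration with quotients $\OO_A(-q_j)|_X$.
This does not require the intermediate schemes to be smooth or the sections to be general.

\begin{proposition}\label{prop:rankone}
Let $X\subset A$ be a gCICY of dimension $n\ge3$ with $h^{1,1}(X)=1$.
Then the projection to one factor of $A$ embeds $X$ as a complete intersection.
In particular, if $n=3$, then $h^{2,1}(X)\in\{101,89,73,65\}$.
\end{proposition}

\begin{proof}
\emph{Vanishing.}
We first show that $H^1(X,L)=0$ for every line bundle $L$.
If $c_1(L)\ne0$ in $H^2(X,\QQ)$, then $L$ or $L^{-1}$ is ample, and Kodaira vanishing applies because $K_X\sim0$.
Otherwise $L$ is unitary flat, and $H^1(X,L)$ is conjugate to $H^0(X,\Omega_X^1\otimes L^{-1})$.
A nonzero element $\alpha$ of the latter gives a closed semipositive form $\sqrt{-1}\,\alpha\wedge\bar\alpha$.
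Its class is nonzero and has square zero.
This is impossible, since $H^{1,1}(X)$ is spanned by a K\"ahler class.
It follows that the filtration of the conormal bundle splits:
\begin{equation}\label{eq:split}
N_{X/A}^\vee\simeq\bigoplus_j\OO_A(-q_j)|_X,\qquad H^1(X,N_{X/A}^\vee)=0.
\end{equation}

\emph{Reduction to one factor.}
Let $p_i:X\to\PP^{n_i}$ be the projections.
By \eqref{eq:split} and the conormal sequence, the map
\[
\bigoplus_iH^1(X,p_i^*\Omega^1_{\PP^{n_i}})\longrightarrow H^1(X,\Omega_X^1)\simeq\CC
\]
is injective.
If $p_i$ is nonconstant, the $i$-th summand is nonzero, since its image contains $c_1(p_i^*\OO(1))\ne0$.
Hence exactly one $p_i$ is nonconstant, and $X\subset\PP^m\times\{\mathrm{pt}\}$ for one factor $\PP^m$.
Let $I$ be the ideal sheaf of $X$ in $\PP^m$.
Then $I/I^2$ is a direct summand of $N_{X/A}^\vee$.
By \eqref{eq:split} and the Krull--Schmidt theorem,
\[
I/I^2\simeq\bigoplus_{j=1}^c\OO_X(-d_j),\qquad c=m-n.
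\]

\emph{Lifting the equations.}
Each $I^l/I^{l+1}=\operatorname{Sym}^l(I/I^2)$ is a sum of line bundles, so all its twists have vanishing $H^1$.
The section of $(I/I^2)(d_j)$ given by the $j$-th summand therefore lifts successively to every $(I/I^l)(d_j)$.
We obtain a section of $\OO(d_j)$ on the formal completion of $\PP^m$ along $X$.
By the theorem of Hironaka and Matsumura \cite{HM}, every formal rational function along a connected positive-dimensional closed subvariety of $\PP^m$ is rational.
So our section is a rational section of $\OO(d_j)$ which is regular near $X$.
Its polar divisor misses $X$ and is therefore empty.
It is thus a homogeneous polynomial $F_j$.

The polynomials $F_1,\dots,F_c$ generate $I/I^2$, and hence generate $I$ near $X$.
So $X$ is a connected component of the scheme $\{F_1=\dots=F_c=0\}$.
This scheme is connected because $c<m$, and so it equals $X$.
For $n=3$ the possible multidegrees, apart from linear equations, are $(5)$, $(2,4)$, $(3,3)$, $(2,2,3)$ and $(2,2,2,2)$.
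They give the listed Hodge numbers.
\end{proof}

\begin{remark}\label{rem:plane}
The same filtration shows that no gCICY threefold $X$ contains a surface $\Pi\simeq\PP^2$.
Such a surface has normal bundle $\OO(-3)$, and $\Ext^1(N_{X/A}|_\Pi,\OO(-3))=0$ because line bundles on $\PP^2$ have no $H^1$.
The surjection $T_X|_\Pi\to\OO(-3)$ would then extend to $T_A|_\Pi$.
This is impossible, since $T_A$ is globally generated.
\end{remark}

\section{Concluding remarks}\label{sec:conclusion}

The rigid manifolds of Proposition~\ref{prop:rigid} depend essentially on negative entries.
For a nonnegative matrix all the linear systems are base-point free, and by Bertini's theorem the general member deforms to an ordinary CICY.
By \eqref{eq:BB}, an ordinary CICY is never rigid.
For the same reason these manifolds are not birational to any general Batyrev--Borisov complete intersection, so the reduction of \cite{KanII} cannot extend to all gCICYs.
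Generalized mirrors of Landau--Ginzburg type, as in \cite{CDP}, are not excluded.

Theorem~\ref{thm:tower} is constructive, but the matrices it produces are very large, and we have not tried to minimize them.
It remains open in which codimension the first gCICY threefold without a mirror occurs.
It also remains open to characterize gCICYs intrinsically: Theorem~\ref{thm:tower} gives a sufficient condition, and Section~\ref{sec:rankone} gives necessary ones.

\end{document}
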